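\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\kk{{\mathbf k}}
\newcommand\A{{\mathbb A}}
\newcommand\OO{{\mathcal O}}
\newcommand\iso{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{A third chart for the V\'en\'ereau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and Poloni proved that the fibrations of Daigle and Freudenburg, among which are those of V\'en\'ereau, are $\A^2$-bundles over the punctured plane with an explicit transition function. We give a simpler proof, based on an auxiliary chart whose coordinates are evident. The transition function then arises as a truncated geometric series, and neither Jacobian determinants nor a criterion for invertibility are needed. We also include short proofs of the correspondence between bivariables and trivial bundles, and of the theorems of V\'en\'ereau and Lewis.
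\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $\kk$ is an arbitrary field, and varieties and morphisms are taken over $\kk$.

The Dolgachev-Weisfeiler conjecture \cite{DW} asserts that a flat family of affine spaces over a normal base is locally trivial in the Zariski topology. Counterexamples with fibre $\A^3$ were recently announced in \cite{OAI}. For the fibre $\A^2$, the classical test cases are the morphisms
\[\pi_{P,n}=(x,v_{P,n})\colon\A^4\to\A^2,\qquad v_{P,n}=y+x^n\bigl(xz+y(yu+P(z))\bigr),\]
of Daigle and Freudenburg \cite{DF}, where $n\ge1$ and $P\in\kk[z]$. They include an example of Bhatwadekar and Dutta \cite{BD} and, for $P=z^2$, those of V\'en\'ereau \cite{Ven}. The morphism $\pi_{P,n}$ is a trivial bundle exactly when $v_{P,n}$ is a \emph{$\kk[x]$-variable}, that is, a member of a system of coordinates of $\kk[x,y,z,u]$ over $\kk[x]$. For $P=z^2$ and $\kk=\mathbb C$, this holds when $n\ge3$ by \cite{Ven} and when $n=2$ by Lewis \cite{Lewis}. To our knowledge the case $n=1$ is open, and we do not address it.

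Let $a,b$ be the coordinates on the target of $\pi_{P,n}$. The fibre over the origin is the plane $x=y=0$. Kaliman and Zaidenberg \cite{KZ} proposed to remove it and to work over $\A^2_*=U_a\cup U_b$, where $U_a=\{a\ne0\}$ and $U_b=\{b\neq0\}$. This leads to the following bundles, whose fibre coordinates $\xi,\eta$ are called $x,y$ in \cite{BP}.

\begin{definition}\label{Def:Xf}
For $f\in\kk[a^{\pm1},b^{\pm1}][\xi]$, let $X_f$ be the union of $U_a\times\A^2$ and $U_b\times\A^2$ in which, for $ab\ne0$, the point $(a,b,\xi,\eta)$ of the second chart is identified with the point $(a,b,\xi,\eta+f(a,b,\xi))$ of the first. We regard $X_f$ as an $\A^2$-bundle via $\rho_f=(a,b)\colon X_f\to\A^2_*$, and as an $\A^1$-bundle via $(a,b,\xi)\colon X_f\to\A^2_*\times\A^1$. An isomorphism of bundles is an isomorphism of varieties over the base in question.
\end{definition}

Gluing in the opposite direction gives isomorphic bundles, as one sees by changing the sign of $\eta$ in both charts. Our purpose is to simplify the proof of the following theorem of Blanc and Poloni.

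\begin{theorem}[{\cite[Theorem 1]{BP}}]\label{Thm:transition}
Let $n\ge1$, let $P\in\kk[z]$ and let $m$ be an integer with $mn>\deg(P)$. Over $\A^2_*$, the morphism $\pi_{P,n}$ is a locally trivial $\A^2$-bundle, isomorphic to $\rho_f\colon X_f\to\A^2_*$ for
\[f=\frac{\xi}{ab^2}-\frac{1}{ab^m}\cdot\frac{b^m-(a^n\xi)^m}{b-a^n\xi}\,P\Bigl(\frac{\xi}{a}\Bigr)\in\kk[a^{\pm1},b^{\pm1}][\xi].\]
\end{theorem}

The trivialisation over $U_a$ is a well-known variant of Nagata's automorphism \cite{Nag} (see \cite{Ven,KZ,Lewis,BP}), and the difficulty lies over $U_b$. We know of two earlier arguments. For $P=z^2$ and $\kk=\mathbb C$, Kaliman and Zaidenberg \cite[Proposition 2]{KZ} build the missing coordinate through successive divisions by $x$, separately for $n=1$, $n=2$ and $n\ge3$, and then test it fibre by fibre. Blanc and Poloni \cite[Section 2]{BP} factor the first trivialisation into four birational maps in order to find its Jacobian determinant. They then correct it by $f$, expand the result and show by a congruence that its pole along $x=0$ cancels. On each chart, this gives a regular birational map, whose invertibility rests on the criterion for birational maps of Jacobian determinant $1$ (tacitly so over $U_b$).

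In Section~\ref{Sec:charts}, we use instead a third open subset of $\A^4$, namely $\{y\ne0\}$. It is not a union of fibres of $\pi_{P,n}$, but it has evident coordinates, because $w=xz+y(yu+P(z))$ is linear in $u$. (In \cite{KZ}, this linearity is used on the individual fibres over $a=0$, $b\neq0$.) The change of coordinates between $\{x\ne0\}$ and $\{y\ne0\}$ is given by a function $g$ with two terms, which does not depend on $n$. These two open sets cover $\pi_{P,n}^{-1}(U_b)$, so it is enough to find one function that is a coordinate on both of them when $v_{P,n}\ne0$. Truncating the expansion of $g$ in powers of $x$ provides it. We arrive at the same trivialisations as \cite{BP}, but regularity and invertibility are obtained together, the formula for $f$ is explained, and no outside result is used.

The second theorem of \cite{BP} describes the bundles $\rho_f$ that are trivial. Put $S=\kk[a,b][\xi,\eta]$, and write $C_h=C[1/h]$ for a nonzero element $h$ of a domain $C$. Following \cite{BP}, call $\omega\in S$ a \emph{bivariable} if there are $\tau_a,\tau_b$ such that
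\begin{equation}\label{eq:bivariable}
S_a=\kk[a^{\pm1},b][\omega,\tau_a]\quad\text{and}\quad S_b=\kk[a,b^{\pm1}][\omega,\tau_b].
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{BP}}]\label{Thm:bivariables}\leavevmode
\begin{enumerate}
\item For every bivariable $\omega$, one can choose $\tau_a,\tau_b$ in \eqref{eq:bivariable} so that $\tau_a=\tau_b+f(a,b,\omega)$ for some $f\in\kk[a^{\pm1},b^{\pm1}][\xi]$. For any such choice, $\rho_f$ is trivial, and the isomorphism class of the $\A^1$-bundle $X_f$ depends only on $\omega$.
\item The assignment $\omega\mapsto X_f$ induces a bijection from the $\Aut_{\kk[a,b]}(S)$-orbits of bivariables to the isomorphism classes, as $\A^1$-bundles, of those $X_f$ for which $\rho_f$ is trivial.
\end{enumerate}
\end{theorem}

We prove it in Section~\ref{Sec:bivariables} by identifying the $\A^1$-bundle $X_f$ with the map $(a,b,\omega)$ itself, which spares us the comparison of transition functions made in \cite{BP}. In Section~\ref{Sec:variables}, we read off from $g$ the theorems of V\'en\'ereau and Lewis, in the generality given to them in \cite{BP}. Neither section is needed for Theorem~\ref{Thm:transition}.

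\section{Patching over the punctured plane -- the proof of Theorem~\ref{Thm:transition}}\label{Sec:charts}

All rings in this section are subrings of $\kk(x,y,z,u)$. We write
\[p=yu+P(z),\qquad w=xz+yp,\qquad v=v_{P,n}=y+x^nw,\]
\[B=\kk[x,y,z,u],\qquad R=\kk[x,y,w]=\kk[x,v,w],\]
and we set
\[g=\frac{w}{xy^2}-\frac{P(w/x)}{xy},\qquad t=g-\frac{z}{y^2}.\]
The first step is to give coordinates on $\{y\ne0\}$ and on $\{x\ne0\}$.

\begin{lemma}\label{Lem:charts}
We have $B_y=R_y[z]$ and $B_x=R_x[t]$.
\end{lemma}

\begin{proof}
The first equality holds because $u=(w-xz-yP(z))/y^2$. For the second, put $s=w/x\in R_x$. The definitions of $t$ and $w$ read
\[p=xyt+P(s),\qquad z=s-yp/x.\]
Write $P(s)-P(z)=(s-z)\Delta$ with $\Delta\in\kk[s,z]$. Since $p=yu+P(z)$, we get $y(u-xt)=(s-z)\Delta$, that is,
\[u=xt+p\Delta/x.\]
Hence $t\in B_x$. Conversely, the three displayed formulas show in turn that $p$, $z$ and $u$ lie in $R_x[t]$.
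\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:transition}$]
We may assume that $m\ge1$, since otherwise $P=0$ and $f$ does not depend on $m$. Let $F=f(x,v,w)\in R_{xv}$. As $v-x^nw=y$, we have
\[F=\frac{w}{xv^2}-\frac{P(w/x)}{xy}\Bigl(1-\frac{x^{mn}w^m}{v^m}\Bigr).\]
Since $x$ divides $v-y$ in $R$ and $mn-1\ge\deg(P)$, it follows that
\[g-F=\frac{v^2-y^2}{x}\cdot\frac{w}{y^2v^2}-x^{mn-1}P\Bigl(\frac wx\Bigr)\cdot\frac{w^m}{yv^m}\ \in R_{yv}.\]
Now consider
\[\tau=t-F=-\frac{z}{y^2}+(g-F).\]
By Lemma~\ref{Lem:charts}, these two expressions for $\tau$ give respectively
\[B_{xv}=R_{xv}[t]=R_{xv}[\tau]\quad\text{and}\quad B_{yv}=R_{yv}[z]=R_{yv}[\tau].\]

The elements $x$ and $y$ generate the unit ideal of $R_v$, because $v=y+x^nw$. Thus $C=C_x\cap C_y$ for every ring $C\supseteq R_v$: for $h\in C_x\cap C_y$, the ideal $\{c\in C\mid ch\in C\}$ contains a power of $x$ and a power of $y$, hence contains~$1$. Taking $C=B_v$ and $C=R_v[\tau]$, we find
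\[B_v=B_{xv}\cap B_{yv}=R_{xv}[\tau]\cap R_{yv}[\tau]=R_v[\tau].\]

So $B_x=\kk[x^{\pm1},v,w,t]$ and $B_v=\kk[x,v^{\pm1},w,\tau]$. In each case the four generators are algebraically independent, as $B$ has transcendence degree $4$. We therefore have isomorphisms
\begin{align*}
(x,v,w,t)&\colon\pi_{P,n}^{-1}(U_a)\iso U_a\times\A^2,\\
(x,v,w,\tau)&\colon\pi_{P,n}^{-1}(U_b)\iso U_b\times\A^2,
\end{align*}
and the relation $t=\tau+f(x,v,w)$ is the gluing of Definition~\ref{Def:Xf}.
\end{proof}

\begin{remark}\label{Rem:series}
The only properties of $F$ that we used are $F\in R_{xv}$ and $g-F\in R_{yv}$, so $f$ need not be known in advance. To find it, substitute
\[\frac1y=\frac1{v-x^nw}=\frac1v+\frac{x^nw}{v^2}+\frac{x^{2n}w^2}{v^3}+\cdots\]
in the two terms of $g$, and stop once the remainder has no pole along $x=0$.

The same proof applies to $v=y+xQ(x,w)$ for any polynomial $Q$. Indeed, we still have $R=\kk[x,v,w]$ and $(x,y)R_v=R_v$. For $N>\max(0,\deg(P))$, we obtain a suitable $F$ from $g$ on replacing $1/y$ by $\sum_{j=0}^{N-1}(xQ)^j/v^{j+1}$, which is congruent to $1/y$ modulo $x^NR_{yv}$.
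\end{remark}

\begin{example}
For the first V\'en\'ereau polynomial, $g=\frac{w}{xy^2}-\frac{w^2}{x^3y}$ and $y=v-xw$. We need $1/y^2$ modulo $x$ and $1/y$ modulo $x^3$, so
\[F=\frac{w}{xv^2}-\frac{w^2}{x^3}\Bigl(\frac1v+\frac{xw}{v^2}+\frac{x^2w^2}{v^3}\Bigr).\]
This is the function found in \cite[Proposition 2]{KZ} for $n=1$.
\end{example}

\section{Bivariables seen as \texorpdfstring{$\A^1$}{A1}-bundles -- the proof of Theorem~\ref{Thm:bivariables}}\label{Sec:bivariables}

Let $E=\A^2_*\times\A^2$. Its ring of regular functions is $S_a\cap S_b=S$, a fact that plays the same role in \cite{KZ,BP}. Consequently, the automorphisms of $E$ over $\A^2_*$ correspond exactly to the elements of $\Aut_{\kk[a,b]}(S)$. To each $\omega\in S$ we attach the morphism
\[\lambda_\omega=(a,b,\omega)\colon E\to\A^2_*\times\A^1.\]

\begin{proof}[Proof of Theorem~$\ref{Thm:bivariables}$]
(1): Take $\tau_a,\tau_b$ as in \eqref{eq:bivariable}. Each of them generates $S_{ab}$ as a polynomial ring in one variable over the domain $D=\kk[a^{\pm1},b^{\pm1}][\omega]$. Hence $\tau_a\in\varepsilon\tau_b+D$ for a unit $\varepsilon$ of $D$, and $\varepsilon=ca^ib^j$ with $c\in\kk^*$ and $i,j\in\mathbb Z$. After replacing $\tau_a$ by $a^{-i}\tau_a$ and $\tau_b$ by $cb^j\tau_b$, we have $\tau_a=\tau_b+f(a,b,\omega)$ for some $f$.

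Whenever this relation holds, the isomorphisms $(a,b,\omega,\tau_a)$ over $U_a$ and $(a,b,\omega,\tau_b)$ over $U_b$ glue to an isomorphism $E\iso X_f$. It trivialises $\rho_f$ and identifies the $\A^1$-bundle $X_f$ with $\lambda_\omega$, which depends only on $\omega$.

(2): An isomorphism from $\lambda_\omega$ to $\lambda_{\omega'}$ is an automorphism of $E$ over $\A^2_*$ that pulls $\omega'$ back to $\omega$. One exists if and only if $\omega$ and $\omega'$ lie in the same orbit, so the map is well defined and injective. Finally, suppose that we are given an isomorphism $E\iso X_f$ over $\A^2_*$. The function $\xi$ on $X_f$ pulls back to some $\omega\in S$, and the coordinates $\eta$ of the two charts pull back to elements $\tau_a,\tau_b$ satisfying \eqref{eq:bivariable} and $\tau_a=\tau_b+f(a,b,\omega)$. This gives surjectivity.
\end{proof}

\section{The variables of V\'en\'ereau and Lewis}\label{Sec:variables}

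We return to the notation of Section~\ref{Sec:charts}. The next statement is proved with bivariables in \cite[Section 4]{BP}. We use instead the automorphisms that Lewis wrote down for $P=z^2$ \cite[Sections 3 and 4]{Lewis}. What we add is that checking them amounts to checking that they preserve the polar part of $g$ along $x=0$.

\begin{proposition}
The polynomial $v_{P,n}$ is a $\kk[x]$-variable of $B$ if $n>\deg(P)$, and also if $n=\deg(P)=2$ and $\mathrm{char}(\kk)\ne2$.
\end{proposition}

\begin{proof}
Let $\OO$ be the localisation of $B$ at the prime ideal $xB$, so that $B=B_x\cap\OO$. Let $\sigma$ be a $\kk[x^{\pm1},t]$-automorphism of $B_x=\kk[x^{\pm1},t][y,w]$, extended to the field of fractions, and suppose that
\begin{equation}\label{eq:polar}
\sigma(y)\in\OO^*,\qquad\sigma(w)\in\OO,\qquad\sigma(g)-g\in\OO.
\end{equation}
From $z=y^2(g-t)$ we get $\sigma(z)=\sigma(y)^2(\sigma(g)-g+z/y^2)\in\OO$. From $u=(w-xz-yP(z))/y^2$ we then get $\sigma(u)\in\OO$. Thus $\sigma(B)\subseteq B$. It therefore suffices to find $\sigma$ with $\sigma(y)=v$ such that both $\sigma$ and $\sigma^{-1}$ satisfy \eqref{eq:polar}.

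If $n>\deg(P)$, take $\sigma^{\pm1}(y)=y\pm x^nw$ and $\sigma(w)=w$. These maps fix every element of $R_y$ modulo $x^n\OO$, and $x^ng\in R_y$. So \eqref{eq:polar} holds for both.

In the second case, let $c$ be the leading coefficient of $P$. Then
\[g=-\frac{c}{x^3}\cdot\frac{w^2}{y}+\frac{g_0}{x^2}\quad\text{with }g_0\in R_y,\]
so $q=-x^3t/(2c)$ is congruent to $w^2/(2y)$ modulo $x\OO$. Take $\sigma(y)=y+x^2w$ and $\sigma(w)=w+x^2q$, whose inverse sends $y$ to $y-x^2w+x^4q$ and $w$ to $w-x^2q$. With $h=x^2w/y$, we have
\[\sigma^{\pm1}(y)\equiv y(1\pm h),\qquad\sigma^{\pm1}(w)\equiv w(1\pm h/2)\pmod{x^3\OO}.\]
Since $h^2\in x^4\OO$, both maps fix $w^2/y$ modulo $x^3\OO$. They also fix $g_0$ modulo $x^2\OO$, and \eqref{eq:polar} follows for both.
\end{proof}

\end{document}
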